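\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mA}{\mathbf A}\newcommand{\mB}{\mathbf B}\newcommand{\mC}{\mathbf C}
\newcommand{\mD}{\mathbf D}\newcommand{\mF}{\mathbf F}\newcommand{\mG}{\mathbf G}
\newcommand{\mH}{\mathbf H}\newcommand{\mI}{\mathbf I}\newcommand{\mJ}{\mathbf J}
\newcommand{\mM}{\mathbf M}\newcommand{\mP}{\mathbf P}\newcommand{\mS}{\mathbf S}
\newcommand{\mV}{\mathbf V}\newcommand{\mW}{\mathbf W}\newcommand{\mX}{\mathbf X}
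\newcommand{\mY}{\mathbf Y}\newcommand{\mZ}{\mathbf Z}
\newcommand{\Or}{\mathtt{Oracle}}

\title{Almost Optimal Structured Matrix Recovery\\ from Matrix-Vector Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Suppose an unknown positive definite matrix $\mB$ is approximated within a factor $1/\gamma$ by a nonnegative combination of given positive semidefinite matrices. We study the cost of finding a combination that is as good up to a factor $1-\eps$, using matrix-vector products with $\mB$. Let
$Q=\eps^{-2}\sqrt{1+(1-\gamma)/(\gamma\eps)}$. We prove:
\begin{itemize}
\item For every dictionary and every fixed $\alpha>0$, $\tO(Q+\gamma^{-1/2-\alpha}\eps^{-2})$ products with $\mB$ and operations on the dictionary suffice.
\item There are dictionaries for which every randomized algorithm needs $\Omega(Q)$ products.
\end{itemize}
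The optimal exponents are therefore $\gamma^{-1/2}\eps^{-5/2}$ for $\gamma$ bounded away from $1$, and $\eps^{-2}$ for $\gamma=1$. The best previous bound for general $\mB$ was $\tO(\gamma^{-2}\eps^{-O(1)})$.
\end{abstract}

\section{Introduction}

Fix a \emph{dictionary} of nonzero positive semidefinite (PSD) matrices $\mM_1,\dots,\mM_d\in\R^{n\times n}$ and write $\mM(w)=\sum_iw_i\mM_i$. Diagonal matrices, graph Laplacians and symmetric diagonally dominant (SDD) matrices are all of the form $\mM(w)$, $w\ge0$, for suitable dictionaries. In the \emph{matrix recovery} problem we can multiply vectors by a matrix $\mB$, and we are promised that $\gamma\mB\preceq\mM(w^*)\preceq\mB$ for an unknown $w^*\ge0$. We must find $w\ge0$ with $(1-\eps)\gamma\mB\preceq\mM(w)\preceq\mB$.

\paragraph{Previous Work:}
Jambulapati, Shiragur and Sidford \cite{JSS18}, building on Lee and Sun \cite{LS17} (see also \cite{CG18}), solved this problem with $\tO((\gamma\eps)^{-O(1)})$ products and dictionary operations. This is their Matrix Recovery Theorem. Jambulapati, Li, Musco, Shiragur, Sidford and Tian \cite{JLM23} obtained $\tO(\gamma^{-2}\eps^{-O(1)})$ in general and $\tO(\gamma^{-3/2}\eps^{-O(1)})$ when $\mB=\mI$. For exact Laplacians, Jambulapati, Li and Tian \cite{JLT25} find an $n^{o(1)}$-factor approximation without listing the dictionary, a result incomparable to ours.

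\paragraph{The Dependence on $\gamma$:}
Even with the best preconditioner in the dictionary, one linear solve in $\mB$ costs about $\gamma^{-1/2}$ products. Earlier algorithms use such solves in each of polynomially many iterations, in order to enforce $\mM(w)\preceq\mB$. We enforce this constraint through a hierarchy of stricter but better conditioned constraints, and consult the expensive ones rarely. For constant $\eps$, finding the preconditioner then costs almost the same as using it once.

\paragraph{The Dependence on $\eps$:}
We never estimate a gradient to accuracy $\eps$. We run $\tO(\eps^{-2})$ rounds of a stochastic multiplicative method with $\tO(1)$ samples per gradient. A crude oracle is enough to keep these gradients bounded.

\paragraph{Optimality:}
Our lower bound matches the algorithm up to polylogarithmic factors if $\gamma=\Omega(1)$, and also if $\eps\le\gamma^c$ for some fixed $c>0$. In the remaining range a factor of at most $\gamma^{-\alpha}$, with $\alpha$ arbitrarily small, separates the two bounds. We do not know whether it can be removed.

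Several ingredients are borrowed. The reduction to a warm start is that of \cite{JSS18}, which follows \cite{LMP13,KLM14}. We use matrix multiplicative weights \cite{AK07}, gradient truncation in the spirit of \cite{ALO16}, and increasing per-coordinate scales as in \cite{DHS11}. The square-root update and energy argument in our oracle adapt the electrical flow method of Christiano et al.\ \cite{CKM11}. Lemma~\ref{lem:ledger} uses the classical Rademacher--Menshov dyadic decomposition. The lower bound uses the Wishart conditioning argument of Braverman, Hazan, Simchowitz and Woodworth \cite{BHSW20}; see \cite{ACK24} for a rectangular version.

\paragraph{Paper Organization}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:results} states the results. Section~\ref{sec:recover} derives the recovery algorithms from a warm-started version, which is proved in Section~\ref{sec:build}. Section~\ref{sec:lower} proves the lower bound. Appendix~\ref{sec:impl} gives the implementation and counts operations.

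\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

\textbf{Basics}: Products, quotients, minima, inequalities and positive parts $(\cdot)_+$ of vectors are entrywise. For matrices, $\ip\mX\mY=\tr(\mX^\top\mY)$ and $\|\cdot\|$ is the operator norm.

\textbf{Logarithms}: Fix $\alpha>0$ and $r=\lceil1/\alpha\rceil$. Let $N=nd\ln(e\lambda/\mu)/(\gamma\eps)$, with $\lambda,\mu$ as in Problem~\ref{prob}. The notation $\tO$ hides factors $O_\alpha(\log^{O(r)}N)$. We set $L=\lceil C\ln N\rceil$ for a large constant $C=C(r)$. A quantity is \emph{polynomial} if it is at most a fixed power of $NL^r$. We take $C$ so large that $L\ge10^4$ and each polynomial quantity below has logarithm at most $L/100$. High probability means $1-N^{-c}$ for any desired constant $c$.

\textbf{Matrix exponentials}: For symmetric $\mS,\mD$ the Golden--Thompson inequality states that $\tr e^{\mS+\mD}\le\ip{e^\mS}{e^\mD}$. In particular
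\begin{equation}\label{eq:gt}
\tr e^{\mS+\mD}\le\ip{e^\mS}{\mI+\mD+\mD^2}\qquad\text{if }\|\mD\|\le1 .
\end{equation}

\subsection{Estimates and Linear System Solving}

An \emph{estimate} of a nonnegative number or vector $a$ is an $\hat a$ with $a\le\hat a\le2a$. If $v$ is a centered Gaussian vector and $\mX\succeq0$, then $v^\top\mX v$ is a nonnegative combination of independent $\chi^2$ variables. So a rescaled average of $O(L)$ samples is an estimate of $\E\,v^\top\mX v$, except with probability $e^{-L}$. We compute polynomially many estimates, each from fresh samples, and argue on the event that all are correct.

As in \cite{JSS18}, we treat a linear algebraic routine as exact if its cost is polylogarithmic in the inverse error. Appendix~\ref{sec:impl} explains why this is harmless.

\section{Overview of Results}\label{sec:results}

\begin{problem}[\textbf{Matrix Recovery}]\label{prob}
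Let $\gamma\in(0,1]$, $\eps\in(0,1/2]$ and $\mB\succ0$. Suppose $\gamma\mB\preceq\mM(w^*)\preceq\mB$ for an unknown $w^*\ge0$. We are given $w^0\ge0$ and $\lambda\ge\mu>0$ with $\frac\gamma\lambda\mB\preceq\mM(w^0)\preceq\frac1\mu\mB$. For a vector $v$ and $w\ge0$ we can compute:
\begin{itemize}
\item $\mB v$ in time $\mathcal T_\mB$, and $\mM(w)v$ in time $\mathcal T_{MV}$;
\item all $d$ values $v^\top\mM_iv$ in time $\mathcal T_{QF}$;
\item if $\mM(w)\succ0$, $\mM(w)^{-1}v$ in time $\mathcal T_{solve}$, and $\mC v$ for a matrix with $\mC\mC^\top=\mM(w)$ in time $\mathcal T_{root}$.
\end{itemize}
Find $w\ge0$ with $(1-\eps)\gamma\mB\preceq\mM(w)\preceq\mB$.
\end{problem}

This is the access used by the Matrix Recovery Theorem of \cite{JSS18}. An \emph{operation} is one of these five computations together with $\tO(n+d)$ arithmetic. Put
\[
Q=\frac1{\eps^2}\sqrt{1+\frac{1-\gamma}{\gamma\eps}} .
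\]

\begin{theorem}[\textbf{Matrix Recovery}]\label{thm:main}
For every fixed $\alpha>0$, Problem~\ref{prob} can be solved with high probability in $\tO(Q+\gamma^{-1/2-\alpha}\eps^{-2})$ operations.
\end{theorem}

\begin{theorem}[\textbf{Lower Bound}]\label{thm:lower}
There is an absolute constant $\eps_0>0$ such that for all $\gamma\in(0,1]$ and $\eps\le\eps_0$ the following holds. For some dictionary of dimension $O(Q)$ and size $O(Q^2)$, every algorithm that solves Problem~\ref{prob} with probability $2/3$ needs $\Omega(Q)$ products with $\mB$. This holds even if $\lambda/\mu\le4$ and all other computation is free.
\end{theorem}

Theorem~\ref{thm:main} follows from its special case in which a constant-factor solution is known.

\begin{theorem}[\textbf{Recovery from a Warm Start}]\label{thm:warm}
The conclusion of Theorem~\ref{thm:main} holds if we are also given $h\ge0$ with $\frac\gamma4\mB\preceq\mM(h)\preceq\mB$.
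\end{theorem}

\begin{corollary}[\textbf{Perturbed Laplacian Recovery}]\label{cor}
Suppose $\gamma\mA\preceq\mathcal L\preceq\mA$ for the unknown Laplacian $\mathcal L$ of a connected graph. Given $\mA$ and bounds on its nonzero eigenvalues, with high probability we can find a Laplacian $\mathcal L'$ with $(1-\eps)\gamma\mA\preceq\mathcal L'\preceq\mA$ in time $\tO(n^2(Q+\gamma^{-1/2-\alpha}\eps^{-2}))$.
\end{corollary}

In Theorem~\ref{thm:main} and Corollary~\ref{cor}, as in \cite{JSS18}, $\tO$ also hides logarithmic factors in $\lambda/\mu$ and in the ratio of the eigenvalue bounds, respectively.

\section{Structured Recovery Algorithms}\label{sec:recover}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mB_s=\mB+s\mM(w^0)$. The weights $w^*+sw^0$ show that $\mB_s$ satisfies the promise with the same $\gamma$. Call $h$ \emph{good} for $s$ if $\frac\gamma2\mB_s\preceq\mM(h)\preceq\mB_s$. The vector $\lambda w^0$ is good for $s=\lambda$.

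If $h$ is good for $s$, then $h/2$ is a warm start for $\mB_{s/2}$, because $\mB_{s/2}\preceq\mB_s\preceq2\mB_{s/2}$. Theorem~\ref{thm:warm} with accuracy $1/2$ then gives a vector that is good for $s/2$. After $\lceil\log_2(\lambda/\mu)\rceil$ halvings we have $s\le\mu$, so $\mB\preceq\mB_s\preceq2\mB$. Now $h/2$ is a warm start for $\mB$, and we apply Theorem~\ref{thm:warm} with accuracy $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Apply Theorem~\ref{thm:main} on the orthogonal complement of the all-ones vector. The dictionary consists of all edge Laplacians, and $w^0$ is the complete graph. Each operation takes time $\tO(n^2)$: use \cite{ST04} for solves and the weighted incidence matrix for $\mC$.
\end{proof}

\section{Building Approximations from a Warm Start}\label{sec:build}

In this section we prove Theorem~\ref{thm:warm}. Replace $\mB$ and every $\mM_i$ by its congruence with $\mM(h)^{-1/2}$. Then
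\[
\mM(h)=\mI,\qquad\mI\preceq\mB\preceq(4/\gamma)\mI .
\]
Let $T=\lceil(4/\gamma)^{1/(2r)}\rceil$ and define the hierarchy
\[
\mA_j=T^{-2j}\mB+\mI\quad(0\le j\le r),\qquad\text{so that}\quad\mA_0\preceq2\mB,\quad\mA_{j+1}\preceq\mA_j,\quad\mA_r\preceq2\mI .
\]
Section~\ref{sec:ledger} shows how to enforce one upper constraint using prices that only increase. Section~\ref{sec:oracle} builds a crude oracle by recursion over the $\mA_j$. Section~\ref{sec:outer} uses it to reach accuracy $\eps$.

\subsection{Increasing Prices}\label{sec:ledger}

For $\mA\succ0$ let $\mS(x)=\mA^{-1/2}\mM(x)\mA^{-1/2}$ and $c_i(x)=\frac1n\ip{e^{\mS(x)}}{\mS(e_i)}$.

\begin{definition}[\textbf{Ledger}]
A \emph{ledger for $\mA$} is a vector $x$, initially $0$, that receives polynomially many increments $\Delta\ge0$, each with $\mM(\Delta)\preceq\mA$. We estimate $c(x)$ initially and after every increment. The \emph{price} $q$ is the entrywise maximum of all estimates so far. An increment \emph{costs} $\ip q\Delta$, at the price in force just before it.
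\end{definition}

The vector $c(x)$ need not be monotone in $x$. Nevertheless, its running maximum is not much larger than a single value.

\begin{lemma}\label{lem:ledger}
If the total cost so far is at most $1$, then $\mM(x)\preceq\ln(3n)\mA$, and $\ip qv\le L^2$ for all $v\ge0$ with $\mM(v)\preceq\mA$.
\end{lemma}

\begin{proof}
Let $x_0,\dots,x_k$ be the successive values of $x$. Put $\mS_t=\mS(x_t)$ and $\psi_t=\frac1n\tr e^{\mS_t}$. By \eqref{eq:gt}, $\psi_{t+1}\le\psi_t+2\ip{c(x_t)}{x_{t+1}-x_t}$. Hence $\psi_k\le3$, which gives the first claim.

Let $\mZ_t=e^{\mS_t/2}/\sqrt n$. For real $a,b$ we have $(e^{a/2}-e^{b/2})^2\le e^a-e^b-e^b(a-b)$. Apply this to each pair of eigenvalues of $\mS_t$ and $\mS_s$, weight it by the squared inner product of the eigenvectors, and sum. For $s\le t$ this gives
\[
\|\mZ_t-\mZ_s\|_F^2\le\psi_t-\psi_s-\tfrac1n\ip{e^{\mS_s}}{\mS_t-\mS_s}\le\psi_t-\psi_s .
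\]
Let $J=\lceil\log_2(k+1)\rceil$. For a dyadic interval $I=[s,t]\subseteq[0,k]$ write $\mZ_I=\mZ_t-\mZ_s$. There are at most $J$ dyadic lengths, so $\sum_I\|\mZ_I\|_F^2\le2J$. Each $\mZ_t$ is $\mZ_0$ plus at most $J$ of the $\mZ_I$. Since $c_i(x_t)=\|\mS(e_i)^{1/2}\mZ_t\|_F^2$,
\[
\max_tc_i(x_t)\le(J+1)\Big(\|\mS(e_i)^{1/2}\mZ_0\|_F^2+\sum_I\|\mS(e_i)^{1/2}\mZ_I\|_F^2\Big).
\]
Multiply by $v_i$, sum, and use $\mS(v)\preceq\mI$. We get $\ip qv\le2(J+1)(1+2J)\le L^2$.
\end{proof}

\subsection{A Multilevel Oracle}\label{sec:oracle}

Fix $\mY\succeq0$ and $\mG\succeq\mI/2$. For $u,x\ge0$ and $\Phi\in\R^{n\times n}$ define
\begin{gather*}
E(u)=\ip\mY{(\mG+\mM(u))^{-1}},\qquad\Gamma_u(x)=E(u)-E(u+x),\qquad\Phi_u=(\mG+\mM(u))^{-1}\mY^{1/2},\\
\|\Phi\|_u^2=\ip{\Phi\Phi^\top}{\mG+\mM(u)},\qquad a_i(\Phi)=\ip{\Phi\Phi^\top}{\mM_i}.
\end{gather*}
The \emph{gain} $\Gamma_u$ is nondecreasing and concave, and $\Gamma_u(0)=0$. Completing the square gives, for every $\Phi$,
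\begin{equation}\label{eq:square}
E(u)=2\ip{\mY^{1/2}}\Phi-\|\Phi\|_u^2+\|\Phi-\Phi_u\|_u^2 .
\end{equation}
Subtracting the same identity at $u+x$ yields
\begin{equation}\label{eq:gain}
\|\Phi-\Phi_u\|_u^2+\ip{a(\Phi)}x=\Gamma_u(x)+\|\Phi-\Phi_{u+x}\|_{u+x}^2 .
\end{equation}

The oracle either finds cheap weights with noticeable gain, or finds $\Phi$ near $\Phi_u$ for which $a(\Phi)$ is essentially below a given price. Let $\Lambda_j=L^{12(r-j+1)}$.

\begin{lemma}\label{lem:oracle}
For $u,\sigma\ge0$ and $\delta>0$, the procedure $\Or_j(u,\sigma,\delta)$ below returns one of:
\begin{itemize}
\item a \emph{step} $\Delta\ge0$ with $\mM(\Delta)\preceq\mA_j$, $\ip\sigma\Delta\le\delta$ and $\Gamma_u(\Delta)\ge\delta/\Lambda_j$;
\item a \emph{certificate} $\Phi$ with $\|\Phi-\Phi_u\|_u^2\le\delta$ and $\ip{(a(\Phi)-\sigma)_+}{w^*}\le T^{2j}\delta$.
\end{itemize}
\end{lemma}

\paragraph{Algorithm 1: $\Or_j(u,\sigma,\delta)$.}
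Let $\zeta=L^{-9}$ and $\delta'=\zeta\delta/(4T)$. Open a ledger $x$ for $\mA_j$ with price $q$, and let $p$ always denote the current value of $\zeta(\sigma+\delta q)$. The first increment is $x_i\gets\zeta\delta/(4nd\,p_i)$.

If $j=r$, compute an estimate $\hat a$ of $a(\Phi_u)$ and do the following $L^2$ times. If $\ip{\hat a}x>\zeta\delta/(4L)$, return the step $x/L$. Otherwise multiply $x_i$ by $1+1/L$ for all $i$ with $\hat a_i>p_i$. If the loop finishes, return the certificate $\Phi_u$.

If $j<r$, repeat the following.
\begin{enumerate}
\item Estimate $\Gamma_u(x)$. If the estimate exceeds $\zeta\delta$, return the step $x/L$.
\item Call $\Or_{j+1}(u+x,p,\delta')$.
\item If it returns a step, add the step to $x$. If this was the $T$-th step, return the step $x/L$.
\item If it returns a certificate $\Phi$, compute an estimate $\hat a$ of $a(\Phi)$ and set
\[
x_i\gets x_i(1+\theta_i),\qquad\theta_i=\min\Big\{\frac1L,\ \frac{\sqrt{\hat a_i/p_i}}{TL^2}\Big\}.
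\]
If this was the $T$-th certificate, return the average $\bar\Phi$ of the $T$ certificates.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
We use downward induction on $j$.

\emph{Spending.} Say that an increment $\Delta$ of $x$ spends $\ip p\Delta$. We claim that the total spending stays at most $\zeta\delta$. While it does, the ledger has cost at most $1$, and Lemma~\ref{lem:ledger} gives
\begin{equation}\label{eq:inv}
\mM(x)\preceq L\mA_j,\qquad\ip\sigma x\le\delta,\qquad\ip px\le2L^3\zeta\delta,\qquad\ip q{w^*}\le L^2T^{2j}.
\end{equation}
The last bound uses $\mM(T^{-2j}w^*)\preceq\mA_j$. Since $p$ is nondecreasing, each $x_i$ also stays within a factor $4nd$ of its first positive value.

All increments are legal for the ledger. The first has $\tr\mS(x)=n\ip{c(0)}x\le1/4$. Each later one is at most $x/L$ or is a step of level $j+1$.

The first increment spends at most $\zeta\delta/4$. If $j=r$, each of the at most $L^2$ others spends at most $\ip{\hat a}x/L\le\zeta\delta/(4L^2)$. If $j<r$, the steps spend at most $T\delta'=\zeta\delta/4$ in total. For a certificate $\Phi$, \eqref{eq:gain} and the test in line 1 give
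\begin{equation}\label{eq:cert}
\|\Phi-\Phi_u\|_u^2+\ip{a(\Phi)}x\le\zeta\delta+\delta'\le2\zeta\delta .
\end{equation}
By Cauchy--Schwarz, line 4 therefore spends at most
\[
\frac{\sqrt{\ip{\hat a}x\ip px}}{TL^2}\le\frac{\sqrt{8L^3}\,\zeta\delta}{TL^2}\le\frac{\zeta\delta}{4T}.
\]
The claim follows by induction over the increments.

\emph{Returned steps.} By \eqref{eq:inv}, $\Delta=x/L$ has the first two required properties. If $j<r$, then $\Gamma_u(x)\ge\zeta\delta/2$ in line 1. In line 3, $\Gamma_u(x)\ge T\delta'/\Lambda_{j+1}$, because gains add along the increments. By concavity $\Gamma_u(\Delta)\ge\Gamma_u(x)/L\ge\delta/\Lambda_j$.

If $j=r$, then $\mM(\Delta)\preceq2\mI\preceq4(\mG+\mM(u))$. Since $1-\frac1{1+t}\ge t/5$ on $[0,4]$,
\[
\Gamma_u(\Delta)\ge\tfrac15\ip{a(\Phi_u)}\Delta\ge\zeta\delta/(40L^2)\ge\delta/\Lambda_r .
\]

\emph{Returned certificates.} Let $p,q$ now denote their final values. If $j=r$, no coordinate is multiplied in all $L^2$ repetitions, since $(1+1/L)^{L^2}>4nd$. So $a(\Phi_u)\le p$, and $\ip{(a(\Phi_u)-\sigma)_+}{w^*}\le\zeta\delta\ip q{w^*}\le T^{2r}\delta$.

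Let $j<r$, and let $\Phi^1,\dots,\Phi^T$ be the certificates received. By \eqref{eq:cert} and convexity, $\|\bar\Phi-\Phi_u\|_u^2\le\delta$. Fix $i$. The $T$ values of $\theta_i$ sum to at most $2\ln(4nd)\le L$. Hence at most $L^2$ of them equal $1/L$, and over the other indices $t$ we have $\sum\sqrt{a_i(\Phi^t)}\le TL^3\sqrt{p_i}$. As $\sqrt{a_i(\cdot)}$ is a seminorm, Cauchy--Schwarz on the first group gives
\[
\sqrt{a_i(\bar\Phi)}\le L^3\sqrt{p_i}+\frac LT\Big(\sum_ta_i(\Phi^t)\Big)^{1/2},
\quad\text{so}\quad
a(\bar\Phi)\le4L^6p+\frac{2L^2}{T^2}\sum_t(a(\Phi^t)-p)_+ .
\]
Here $4L^6p\le\sigma+4L^{-3}\delta q$. By \eqref{eq:inv} and the guarantee at level $j+1$,
\[
\ip{(a(\bar\Phi)-\sigma)_+}{w^*}\le\frac4LT^{2j}\delta+\frac{2L^2}{T^2}\cdot T\cdot T^{2j+2}\delta'
=\Big(\frac4L+\frac{L^2\zeta}2\Big)T^{2j}\delta\le T^{2j}\delta .\qedhere
\]
\end{proof}

\subsection{Reaching Accuracy $\eps$ with the Oracle}\label{sec:outer}

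The main algorithm accumulates two vectors. The vector $y$ collects the iterates of a multiplicative method. The vector $z$ collects the oracle's steps and ends up negligible. Let $\mP(v)=\mB^{-1/2}\mM(v)\mB^{-1/2}$ and
\[
\Lambda=21L\Lambda_0,\quad\beta=\frac1{\lceil2\Lambda L^5/\eps\rceil},\quad m=\frac1{\beta^2},\quad\delta=\frac1m,\quad\eta=\frac\beta{2\Lambda L^4},\quad\xi=\frac\beta{2ndm},\quad\nu=\frac\delta{L\Lambda_0}.
\]

\paragraph{Algorithm 2: $\mathtt{Recover}$.}
Set $y=0$ and $\pi_i=\xi$ for all $i$. Open a ledger $z$ for $\mA_0$ with price $q$, and let $\sigma$ always denote the current value of $\Lambda q$. For $t=0,\dots,m-1$:
\begin{enumerate}
\item Record $\sigma_t=\sigma$, $w_t=\pi/\sigma_t$, and
\[
\mY_t^+=\tfrac1n\exp(\mP(y)-\eta t\mI),\qquad\mY_t^-=\tfrac1n\exp(\eta t\gamma\mB-\mM(y+z)).
\]
\item Estimate $b_i=\ip{\mY_t^+}{\mP(e_i)}$. Let $K=\{i:\hat b_i\le4\sigma_{t,i}\}$ and $w'=w_t1_K$.
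\item Use the oracle with $\mY=\mY_t^-$ and $\mG=\mI-\eta\gamma\mB+\eta\mM(w')$. Set $u=0$. For $k=L,L-1,\dots,1$, call $\Or_0(u,2^k\sigma/L,2^k\delta/L)$ repeatedly, adding each returned step to both $u$ and $z$, until it returns a certificate $\Phi^k$. Let $a=\sum_k2^{-k}a(\Phi^k)$.
\item Estimate $a$. Let $K'=\{i\in K:\hat a_i\le4\sigma_{t,i}\}$ and $g_t=a1_{K'}-b1_K$. Form $\tilde g_t$ by replacing $a$ and $b$ in this formula with means of $O(L)$ fresh samples, each mean capped at $8\sigma_t$.
\item Let $c'_i=\ip{e^{\mP(w_t)}}{\mP(e_i)}/\tr e^{\mP(w_t)}$. From estimates of numerator and denominator obtain $\hat c$ with $c'\le\hat c\le4c'$. If $\ip{\hat c}{w_t}\le4$, let $f=0$. Otherwise choose $\tau>0$ with $\ip{\min(\hat c,\tau\sigma_t)}{w_t}=4$ and let $f=\min(\hat c/\tau,\sigma_t)$.
\item Let $s_t=(\tilde g_t-16f)/\sigma_t$. Set $\pi\gets\pi(1+\beta s_t)+\xi$ and $y\gets y+\eta w'$.
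\end{enumerate}
With $\ell=\ln(7n)$, return $(y+z+\ell h)/(\eta m+4\ell)$.

\medskip
Note that $\mG\succeq\mI/2$ and $-24\le s_t\le8$. We first show that line 5 keeps the iterates bounded without hurting the comparison with $w^*$.

\begin{lemma}\label{lem:width}
In every round, $\mP(w_t)\preceq L\mI$ and $\ip f{w^*-w_t}\le0$.
\end{lemma}

\begin{proof}
We have $\ip{c'}{w^*}\le1$. So if $f\ne0$, then $\ip f{w^*}\le4/\tau=\ip f{w_t}$. In both cases of line 5, the coordinates with $f_i<\sigma_{t,i}$ contribute at most $4$ to $\ip{c'}{w_t}$. Hence
\[
\ip{c'}{w_ts_t}\le8\ip{c'}{w_t}-16(\ip{c'}{w_t}-4)=64-8\ip{c'}{w_t}.
\]
Let $\chi_t=\ln(\frac1n\tr e^{\mP(w_t)})$. A distribution on $n$ points has entropy at most $\ln n$, so $\ip{c'}{w_t}\ge\chi_t$. Also $\sigma_{t,i}\ge\tr\mP(e_i)/(2n)$, so $\tr\mP(\xi/\sigma_t)\le\beta$. In particular $\chi_0\le\beta$.

Suppose $\chi_t\le9$. Then $\mP(w_t)\preceq L\mI$ and $\|\mP(w_ts_t)\|\le24L$. Since $w_{t+1}\le w_t(1+\beta s_t)+\xi/\sigma_t$, \eqref{eq:gt} gives
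\[
\chi_{t+1}\le\chi_t+\beta\ip{c'}{w_ts_t}+(24\beta L)^2+\beta\le(1-8\beta)\chi_t+66\beta\le9 .\qedhere
\]
\end{proof}

Let $\Psi_t=\tr\mY_t^++\tr\mY_t^-$, defined for $0\le t\le m$. Let $n_t$ be the number of steps added to $z$ in round $t$. We will prove the invariant
\begin{equation}\label{eq:main}
\Psi_t+\frac\nu2\sum_{t'<t}n_{t'}\le7 .
\end{equation}

\begin{lemma}\label{lem:round}
Suppose \eqref{eq:main} holds for $t$. Then the ledger $z$ has cost at most $1$ through the end of round $t$, and
\[
\Psi_{t+1}+\frac\nu2n_t\le\Psi_t+\eta\ip{g_t}{w^*-w_t}+2\eta\big(\delta+\ip{\sigma_{t+1}-\sigma_t}{w^*}\big)+3\delta .
\]
\end{lemma}

\begin{proof}
\emph{The ledger.} A step found in stage $k$ of line 3 lowers $E(u)$ by at least $2^k\nu$, and $E(0)\le2\tr\mY_t^-\le14$. So stage $L$ finds no step, and $n_t\le7/\nu$. With \eqref{eq:main}, at most $21/\nu$ steps have been added in all. Each costs at most $\delta/\Lambda=\nu/21$.

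\emph{The lower potential.} Let $E_k$ be the value of $E(u)$ at the end of stage $k$. During the round, the exponent of $\mY^-$ changes by $\mI-\mG-\mM(u)$. Golden--Thompson and $e^{1-x}\le1/x$ give $\tr\mY_{t+1}^-\le E_1$.

Apply \eqref{eq:square} to $\Phi^k$. Using $2\ip{\mY^{1/2}}\Phi-\|\Phi\|_F^2\le\tr\mY$ and $\gamma\mB\preceq\mM(w^*)$,
\[
E_k\le\tr\mY_t^-+\eta\ip{a(\Phi^k)}{w^*-w'}+2^k\delta/L .
\]
For $k\ge2$, the difference $E_k-E_1\ge E_k-E_{k-1}$ is at least $2^{k-1}\nu$ times the number of steps in stage $k-1$. Therefore $\sum_k2^{-k}(E_k-E_1)\ge\nu n_t/2$. Sum the displayed inequalities with weights $2^{-k}$ and use $2^{-L}E_1\le\delta$. This gives
\begin{equation}\label{eq:low}
\tr\mY_{t+1}^-+\frac\nu2n_t\le\tr\mY_t^-+\eta\ip a{w^*-w'}+2\delta .
\end{equation}
The same weighted sum of the second certificate guarantee gives $\ip{(a-\sigma_{t+1})_+}{w^*}\le\delta$, so
\begin{equation}\label{eq:excess}
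\ip{(a-\sigma_t)_+}{w^*}\le\delta+\ip{\sigma_{t+1}-\sigma_t}{w^*}.
\end{equation}

\emph{The upper potential.} By Lemma~\ref{lem:width}, $\|\mP(w')-\mI\|\le L$. Also $\ip b{w^*}\le\tr\mY_t^+$ and $7\eta^2L^2\le\delta$. So \eqref{eq:gt} gives
\begin{equation}\label{eq:up}
\tr\mY_{t+1}^+\le\tr\mY_t^+-\eta\ip b{w^*-w'}+\delta .
\end{equation}

\emph{Truncation.} We claim that
\[
\ip{a-b}{w^*-w'}\le\ip{g_t}{w^*-w_t}+2\ip{(a-\sigma_t)_+}{w^*},
\]
and check it coordinate by coordinate. It is clear for $i\in K'$. For $i\in K\setminus K'$ we have $a_i>2\sigma_{t,i}$, so $a_i(w_i^*-w_i')\le2(a_i-\sigma_{t,i})w_i^*$. For $i\notin K$ we have $w_i'=g_{t,i}=0$ and $b_i>\sigma_{t,i}$, so the left term is at most $(a_i-\sigma_{t,i})_+w_i^*$. Combining the claim with \eqref{eq:low}--\eqref{eq:up} proves the lemma.
\end{proof}

\begin{lemma}\label{lem:regret}
With high probability the following holds for every $t'<m$. If \eqref{eq:main} holds for all $t\le t'$, then $\eta\sum_{t\le t'}\ip{g_t}{w^*-w_t}\le1$.
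\end{lemma}

\begin{proof}
For $t\le t'$, Lemmas~\ref{lem:ledger}, \ref{lem:width} and \ref{lem:round} give $\ip{\sigma_t}{w^*}\le\Lambda L^2$ and $\ip{\sigma_t}{w_t}\le\Lambda L^3$. Write $\pi_t=\sigma_tw_t$. By line 6,
\[
\sum_{t\le t'}\ip{\sigma_ts_t}{w_t}=\sum_{t\le t'}\ip{s_t}{\pi_t}=\frac{\|\pi_{t'+1}\|_1-(t'+2)d\xi}\beta\ge-1 .
\]
The entries of $\ln(\pi_t/\xi)$ lie in $[0,L]$ for $t\le t'+1$, and $\beta s_t\le\ln(\pi_{t+1}/\pi_t)+576\beta^2$. Since $\sigma_t$ is nondecreasing, summation by parts gives
\[
\sum_{t\le t'}\sigma_ts_t\le(L/\beta+576\beta m)\,\sigma_{t'}\le2L\sqrt m\,\sigma_{t'} .
\]
By Lemma~\ref{lem:width}, $\ip{\tilde g_t}{w^*-w_t}\le\ip{\sigma_ts_t}{w^*-w_t}$. Hence $\sum_{t\le t'}\ip{\tilde g_t}{w^*-w_t}\le2\Lambda L^3\sqrt m+1$.

It remains to bound the partial sums of $X_t=\ip{g_t-\tilde g_t}{w^*-w_t}$. Set $X_t=0$ once an estimate or \eqref{eq:main} has failed. Condition on everything before the fresh samples of line 4. The capped means have expectation at most $4\sigma_{t,i}$ before capping, and exponential tails. So each entry of $\tilde g_t$ has bias at most $e^{-L}\sigma_{t,i}$, and the conditional means of the $X_t$ sum to at most $1$ in absolute value.

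Each $X_t$ is within $32\Lambda L^3$ of its conditional mean. By Azuma's inequality, all partial sums are at most $\Lambda L^4\sqrt m+1$, except with probability $me^{-L}$. The total is at most $2\Lambda L^4\sqrt m=1/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:warm}]
We have $\Psi_0=2$. Suppose \eqref{eq:main} holds up to $t$. Summing Lemma~\ref{lem:round} and applying Lemmas~\ref{lem:ledger} and \ref{lem:regret}, the left side of \eqref{eq:main} at $t+1$ is at most
\[
2+1+2\eta(1+\Lambda L^2)+3\le7 .
\]
So \eqref{eq:main} holds for all $t\le m$. Together with Lemma~\ref{lem:ledger}, it implies that after $t$ rounds
\begin{equation}\label{eq:final}
\mM(y)\preceq(\eta t+\ell)\mB,\qquad\mM(z)\preceq2\ell\mB,\qquad\mM(y+z)\succeq\eta t\gamma\mB-\ell\mI .
\end{equation}
At $t=m$ we get $\eta m\gamma\mB\preceq\mM(y+z+\ell h)\preceq(\eta m+4\ell)\mB$. Since $\eta m\ge L/\eps\ge4\ell/\eps$, the output is correct. Lemma~\ref{lem:cost} bounds the number of operations.
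\end{proof}

\section{Lower Bound}\label{sec:lower}

We hide about $\eps^{-2}$ directions at the bottom of the spectrum of $\mB$. An SDD matrix can dip by a multiple of $\eps$ in this many directions, and any correct output must do so. We show that this requires reading a constant fraction of $\mB$.

\subsection{Wishart Matrices}

Let $1\le k<n$, and let $\mW=\mX\mX^\top$, where $\mX\in\R^{n\times(n+k+1)}$ has independent standard Gaussian entries. Denote this law by $\mathcal W(n,k)$. We use three standard facts \cite[Section 3.2]{Mui82}:
\begin{itemize}
\item $\E\mW^{-1}=\mI/k$;
\item each $1/(\mW^{-1})_{ii}$ has law $\chi^2_{k+2}$;
\item the Schur complement of $\mW_{11}$ has law $\mathcal W(n-1,k)$ and is independent of the first column.
\end{itemize}

Consider an algorithm that makes $q<n$ adaptive products with $\mW$. We may assume that its queries are the orthonormal columns of a matrix $\mV$. Let $\mV_\perp$ complete them to an orthonormal basis. Given the transcript, including the algorithm's randomness, the Schur complement
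\[
\widetilde\mW=\mV_\perp^\top\mW\mV_\perp-\mV_\perp^\top\mW\mV(\mV^\top\mW\mV)^{-1}\mV^\top\mW\mV_\perp
\]
has law $\mathcal W(n-q,k)$ \cite{BHSW20,ACK24}. Indeed, each new query reveals exactly one column, in a suitable basis, of the current Schur complement. Rotation invariance and the third fact then give the claim by induction.

\begin{lemma}\label{lem:post}
If the algorithm outputs a matrix $0\preceq\mF\preceq\mI$, then $\E\ip\mF{k\mW^{-1}}\le\E\tr\mF+q$.
\end{lemma}

\begin{proof}
The matrix $\mJ=\mV_\perp-\mV(\mV^\top\mW\mV)^{-1}\mV^\top\mW\mV_\perp$ is determined by the transcript. Block inversion gives $\mW^{-1}\succeq\mJ\widetilde\mW^{-1}\mJ^\top$. Let $\mZ$ be the conditional expectation of $k\mW^{-1}$, so that $\mZ\succeq\mJ\mJ^\top$. Since $\mJ^\top\mJ\succeq\mI$, the matrix $\mJ\mJ^\top$ dominates the projection $\Pi$ onto its range, which has rank $n-q$. Thus $\ip\mF\mZ\le\tr\mF+\tr(\mZ-\Pi)$. Finally $\E\tr(\mZ-\Pi)=q$.
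\end{proof}

\begin{lemma}\label{lem:spec}
Let $C_0=240\cdot4800$ and $\tau=C_0k^2/n$, and let $\lambda_i$ be the eigenvalues of $\mW$. For $n$ large, with probability at least $0.8$,
\[
\|\mW\|\le9n,\qquad\#\{i:\lambda_i<2\tau\}\le40C_0k,\qquad\sum_{\lambda_i\le\tau}k/\lambda_i\ge n/120 .
\]
\end{lemma}

\begin{proof}
Each of the following four events has probability at least $0.95$.
\begin{enumerate}
\item $\|\mX\|\le3\sqrt n$, by the standard Gaussian norm bound.
\item $\tr\mW^{-1}\le20n/k$, by Markov's inequality. This implies the second claim.
\item $\sum_i1/(\mW^{-1})_{ii}\le60nk$, again by Markov. By Cauchy--Schwarz this gives $k\tr\mW^{-1}\ge n/60$.
\item $\tr(\mW')^{-1}\le20n/\rho$, where $\mW'$ is obtained by appending $\rho=4800k$ Gaussian columns to $\mX$.
\end{enumerate}
Since $\mW'-\mW$ is PSD of rank at most $\rho$, interlacing gives $\sum_{\lambda_i>\tau}1/\lambda_i\le\rho/\tau+\tr(\mW')^{-1}\le n/(120k)$. The third claim follows.
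\end{proof}

\subsection{The Hard Instances}

Let $\mathcal D$ consist of the $n\times n$ matrices $e_ie_i^\top$ and $(e_i\pm e_j)(e_i\pm e_j)^\top$. Its cone contains $\mI+\mZ$ for every symmetric $\mZ$ whose rows have $\ell_1$ norm at most $1$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $c=10^{-4}$ and $\theta=\eps/c$, and let $C_1$ be a large constant. In both cases below we take $\mM(w^0)=\mI$, $\lambda=2$ and $\mu=1/2$. A product with $\mB$ will be simulated by one product with $\mW$.

\emph{Case 1: $(1-\gamma)/(\gamma\theta)\ge C_1$.} Let
\[
k=\Big\lfloor\frac c{160C_0\theta^2}\Big\rfloor,\qquad n=\Big\lfloor k\sqrt{\frac{1-\gamma}{\gamma\theta}}\Big\rfloor=\Theta(Q).
\]
For $\eps_0$ small and $C_1$ large, $k\ge1$, $n\ge80C_0k/c$ and $1-\gamma\ge4\theta$. The dictionary consists of the block matrices $\operatorname{diag}(\mH,\mH,\mH,\frac1n\tr\mH)$ with $\mH\in\mathcal D$. We identify a combination of them with its first block. Draw $\mW\sim\mathcal W(n,k)$ and set
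\[
\mB=\operatorname{diag}\Big(\mB_1,\ \mI,\ \frac{1-2\theta}\gamma\mI,\ \frac{1-3c\theta}\gamma\Big),\qquad\mB_1=(1-\theta)\mI+\frac\theta{2\tau}\mW .
\]

We first verify the promise on the event of Lemma~\ref{lem:spec}. Let $\Pi$ project onto the eigenvectors of $\mW$ with eigenvalue below $2\tau$. Let $\mD$ be the diagonal indicator of $\{i:\Pi_{ii}\le40C_0k/(cn)\}$, so that $\tr(\mI-\mD)\le cn$. Put
\[
\mF^*=2\mD\Pi\mD+2(\mI-\mD),\qquad\mH^*=\mI-\theta\mF^* .
\]
Then $\Pi\preceq\mF^*\preceq2\mI$ and $\tr\mF^*\le3cn$. Row $i$ of $\Pi$ has $\ell_1$ norm at most $\sqrt{n\Pi_{ii}}$. So the rows of $\mF^*$ have $\ell_1$ norm at most $2\sqrt{40C_0k/c}\le1/\theta$, and $\mH^*$ lies in the cone of $\mathcal D$. Moreover
\[
(1-2\theta)\mI\preceq\mH^*\preceq\mI,\qquad\tfrac1n\tr\mH^*\ge1-3c\theta,\qquad\mH^*\preceq\mI-\theta\Pi\preceq\mB_1,
\]
and
\[
\gamma\|\mB_1\|\le\gamma+\frac{9\gamma\theta n^2}{2C_0k^2}\le\frac{1+\gamma}2\le1-2\theta .
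\]
These inequalities give the promise in all four blocks.

Now let $\mH$ be a correct output and put $\mF=(\mI-\mH)/(3\theta)$. The second and third blocks give $0\preceq\mF\preceq\mI$. The fourth gives $\tr\mF\le2cn$. The first gives $v^\top\mF v\ge1/6$ for every unit eigenvector $v$ of $\mW$ with eigenvalue at most $\tau$. Hence $\ip\mF{k\mW^{-1}}\ge n/720$, and this happens with probability at least $0.8\cdot\frac23>\frac12$.

Replace $\mF$ by $0$ whenever it violates $0\preceq\mF\preceq\mI$ or $\tr\mF\le2cn$. If the algorithm makes at most $q<n$ products, Lemma~\ref{lem:post} yields $n/1440\le2cn+q$. So $q=\Omega(n)$.

\emph{Case 2: $(1-\gamma)/(\gamma\theta)<C_1$.} Here $Q=\Theta(\eps^{-2})$. Let $\theta'=20(\eps+C_1\theta)$, and let $n$ be the largest even integer below $(9\theta')^{-2}$. Use the dictionary $\mathcal D$ and $\mB=\mI+\theta'\mW/n$, with $\mW\sim\mathcal W(n,n-1)$.

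When $\|\mW\|\le9n$, the rows of $\theta'\mW/n$ have $\ell_1$ norm at most $9\theta'\sqrt n\le1$. Then $\mB$ is itself in the cone and $\mB\preceq2\mI$. A correct output satisfies $\|\mH-\mB\|\le2(\eps+1-\gamma)\le\theta'/10$. It therefore determines $\mW$ to operator norm error $n/10$, and together with the transcript it determines $\widetilde\mW$ to the same error.

After $n/2$ products, the off-diagonal part of the first column of $\widetilde\mW$ has conditional law $\sqrt\chi\,g$, with independent $\chi\sim\chi^2_{3n/2}$ and $g\sim N(0,\mI_{n/2-1})$. Its distance from any fixed vector stochastically dominates its norm, which exceeds $n/2$ with probability $1-o(1)$. So for $\eps_0$ small, $n/2=\Omega(Q)$ products do not suffice.
\end{proof}

\appendix
\section{Fast Implementation of $\mathtt{Recover}$}\label{sec:impl}

\paragraph{Coordinates.}
Let $\mH=\mM(h)$ in the original coordinates. A vector $v$ of Section~\ref{sec:build} is stored as $v'=\mH^{-1/2}v$. Multiplication by the transformed version of $\mX$ is then $v'\mapsto\mH^{-1}\mX v'$. A solve is $v'\mapsto\mM(w)^{-1}\mH v'$, and quadratic forms are evaluated directly on $v'$. A standard Gaussian is stored as $\mH^{-1}\mC g$, where $\mC\mC^\top=\mH$ and $g$ is standard Gaussian. So the change of coordinates costs a constant factor.

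\paragraph{Approximations.}
We use the following classical uniform approximations with error $\varrho$; see \cite{SV13}.
\begin{itemize}
\item On $[0,R]$, $e^{-x}$ is approximated by a polynomial of degree $O(\sqrt{R+1}\log(1/\varrho))$.
\item On $[1,R]$, $x^{-1}$ and $x^{-1/2}$ are approximated by their Chebyshev series truncated at degree $O(\sqrt R\log(R/\varrho))$.
\item On $[0,\infty)$, $e^{-x}$ is approximated by a polynomial of degree $k=O(\log(1/\varrho))$ in $(1+x/k)^{-1}$. This is due to Saff, Sch\"onhage and Varga.
\end{itemize}

\begin{lemma}\label{lem:sample}
Let $\mA\succeq\mI$ and $\mZ\preceq L\mA$ be given linear combinations of $\mB$ and the $\mM_i$. A centered Gaussian with covariance $\mA^{-1/2}\exp(\mA^{-1/2}\mZ\mA^{-1/2})\mA^{-1/2}$ can be sampled in
\begin{enumerate}
\item[(i)] $\tO(\sqrt{RR'})$ operations, if $\mZ\succeq-R\mA$ and $\mA\preceq R'\mI$ for given $R,R'\ge1$;
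\item[(ii)] $\tO(\sqrt{1+s})$ operations, if $\mA=\mI$ and $\mZ=s\gamma\mB-\mM(v)$ with $s\ge0$ and $v\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sample is $\exp(\mA^{-1}\mZ/2)\mA^{-1/2}g$. For (i), compose the polynomial approximations. For (ii), apply the rational approximation to $(L\mI-\mZ)/2$. This needs $k=\tO(1)$ solves in $\mX=(2k+L)\mI-\mZ\succeq\mI$. Since $\gamma\mB\preceq4\mI$,
\[
\mX\preceq\mM((2k+L)h+v)=\mX+s\gamma\mB\preceq(1+4s)\mX .
\]
So preconditioned Chebyshev iteration performs each solve in $\tO(\sqrt{1+s})$ operations.
\end{proof}

\begin{lemma}\label{lem:cost}
$\mathtt{Recover}$ uses $\tO(Q+\gamma^{-1/2-\alpha}\eps^{-2})$ operations.
\end{lemma}

\begin{proof}
Let $R=1+(1-\gamma)/\eps$, and note that $\eta m=O(L/\eps)$.

\emph{The upper potential.} By \eqref{eq:final}, $\mM(y)-\eta t\mB\succeq-(\eta t(1-\gamma)+3\ell)\mB$. So by Lemma~\ref{lem:sample}(i) with $\mA=\mB$, a sample for $b$ costs $\tO(\sqrt{R/\gamma})$. Line 5 costs $\tO(\gamma^{-1/2})$ by Lemma~\ref{lem:width}. Its denominator is the mean of $v^\top\mB v$ for the same Gaussian $v$ as its numerator.

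\emph{The lower potential.} A sample with covariance $\mY_t^-$ costs $\tO(\sqrt R)$. If $\gamma\le1/2$, this is Lemma~\ref{lem:sample}(ii). Otherwise $\mB\preceq8\mI$, and \eqref{eq:final} bounds the exponent below by $-(\eta t(1-\gamma)+3\ell)\mB$, so Lemma~\ref{lem:sample}(i) applies.

\emph{The oracle.} A solve in $\mG+\mM(u)$ costs $\tO(1)$, because this matrix is within a factor $2$ of $\mM(h+\eta w'+u)$. A gain is the mean of a PSD quadratic form in a sample from $\mY_t^-$, and evaluating that form takes two such solves. A certificate of level $j$ is an average of $T^{r-j}$ matrices of the form $\Phi_u$, and is stored as the list of the vectors $u$. Sampling $\Phi g$ takes one sample from $\mY_t^-$ and $T^{r-j}$ solves. Updating the price of a ledger for $\mA_j$ costs $\tO(T^{r-j})$, since $\mA_j\preceq2T^{2(r-j)}\mI$.

One call of $\Or_0$ makes at most $(2T)^j$ calls at level $j$. Each has at most $2T$ iterations if $j<r$, and $L^2$ if $j=r$. Its total cost is therefore
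\[
\tO(T^r\sqrt R+T^{r+1})=\tO\big(\sqrt{R/\gamma}+\gamma^{-1/2-\alpha}\big).
\]
There are at most $mL+21/\nu=\tO(\eps^{-2})$ such calls, and $\eps^{-2}\sqrt{R/\gamma}\le\sqrt2\,Q$.
\end{proof}

\paragraph{Precision.}
For any constant $C'$, the routines above reach error $N^{-C'}$ at the stated cost. All sampled covariances and all matrices $\mM(v)$ that occur have norm $N^{O(1)}$, with exponent independent of $C'$. So a sampled value $v^\top\mM_iv$ is perturbed by at most $N^{O(1)-C'}\tr\mM_i$, and a scalar estimate by at most $N^{O(1)-C'}$. On the other hand, every ledger price satisfies $q_i\ge c_i(0)\ge\gamma\tr\mM_i/(5n)$, and every threshold is at least $N^{-O(1)}$. For large $C'$ the perturbations are thus an arbitrarily small inverse polynomial fraction of the prices and thresholds they are compared with, and they affect only the constants in Section~\ref{sec:build}.

\end{document}
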